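\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\df}{\mathrm{d}}

\title{A short proof of geometric convergence in Wasserstein distance
under generalized drift and contraction conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a Markov chain on a Polish space that satisfies drift and
contraction conditions with state-dependent parameters. Qin and Hobert
showed that such a chain forgets its initial distribution at an explicit
geometric rate in Wasserstein distance. Their proof builds a coupled chain
from a measurable selection of optimal couplings. This article proves the
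same theorem, with the same hypotheses and constants, by one induction on a
pair of test functions. Neither a coupled chain nor a selection theorem is
needed. The induction becomes a Wasserstein bound through Kantorovich
duality, a short proof of which is included.
\end{abstract}

\section{Introduction}

Convergence bounds for Markov chains in Wasserstein distance are often
assembled from two one-step estimates. A contraction condition says how
closely two transition distributions can be coupled, and a drift condition
controls the growth of a Lyapunov function. Results of this kind appear in
\citet{hms}, \citet{butkovsky}, \citet{dm} and \citet{douc}. The main theorem
of \citet{qh} lets the parameters of both conditions depend on the pair of
states, which can improve the resulting rate considerably. The purpose of
this article is to give a simpler proof of that theorem.

The obstacle in passing from one step to $n$ steps is measurability. The
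contraction condition supplies a good coupling for each pair of states
separately, but these couplings define a Markov chain only if they depend
measurably on the pair. Qin and Hobert secure this with the selection theorem
of \citet{zhang}. Later treatments meet the same issue. The general
contraction bound in the survey of \citet{qin} takes a coupling kernel as a
hypothesis. \citet{dg} get around measurability by an approximation argument,
in a setting where the Lyapunov function is lower semi-continuous.

We avoid the issue by applying the transition kernel to functions. The
integral of $f(x)+g(y)$ is the same under every coupling of two given
distributions. An inequality for such a sum can therefore be advanced by one
step at each pair of states separately, and couplings belonging to different
pairs never have to be put together.

The ingredients have precedents. \citet{hm} prove Harris' theorem by
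following a weighted Lipschitz seminorm of one test function, and
\citet{ollivier} relates Wasserstein contraction to the contraction of
Lipschitz constants. Closest in method is the work of \citet{nps}, who obtain
contraction for Fokker--Planck equations by evolving a pair of Kantorovich
potentials under the backward equation. Combining a cost with a Lyapunov
function through H\"older's inequality goes back at least to \citet{hms}, and
we use this device in the form given by \citet{qh}. What is added here is the
observation that the H\"older step can be performed directly on a pair of
potentials, after which the rest of the original construction is unnecessary.

Section~\ref{sec:general} states the theorem and compares the two arguments.
Section~\ref{sec:proof} contains the proofs. Two small examples in
Section~\ref{sec:example} show how the method differs from its predecessors.

\section{Generalized Drift and Contraction}
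\label{sec:general}

Throughout, $\X$ is a Polish space, $\mathcal{P}(\X)$ is its set of Borel
probability measures, and $\delta_x$ is the point mass at~$x$. The integral
of a function~$f$ against a measure~$\mu$ is written $\mu f$. For
$\mu,\nu\in\mathcal{P}(\X)$, the set $\mathcal{C}(\mu,\nu)$ of couplings
consists of the probability measures on $\X\times\X$ with marginals $\mu$
and~$\nu$. Fix a lower semi-continuous cost $\psi:\X\times\X\to[0,\infty)$,
which need not be a metric, and put
\[
W_\psi(\mu,\nu)=\inf_{\upsilon\in\mathcal{C}(\mu,\nu)}\upsilon\psi \,.
\]
Fix also a Markov transition kernel~$P$ on~$\X$. For
$n\in\mathbb{Z}_+=\{0,1,2,\dots\}$, the $n$-step kernel acts on measures and
functions by $\mu P^n=\int P^n(x,\cdot)\,\mu(\df x)$ and
$P^nf(x)=\int f(y)\,P^n(x,\df y)$. We use the conventions $0^0=1$ and
$0\cdot\infty=0$.

The hypotheses of Qin and Hobert are the following. Each inequality is
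required for all $x,y\in\X$.
\begin{enumerate}
\item[$(B1)$] A constant $a\in[0,\infty)$ and a measurable
$V:\X\to[0,\infty)$ satisfy $PV(x)<\infty$ and
\[
\psi(x,y)\le a\,[V(x)+V(y)+1] \,.
\]
\item[$(B2)$] A measurable $\Gamma:\X\times\X\to[0,\infty)$ satisfies
\[
W_\psi(\delta_xP,\delta_yP)\le\Gamma(x,y)\,\psi(x,y) \,.
\]
\item[$(B3)$] A function $\Lambda:\X\times\X\to[0,\infty)$ and a number
$r\in(0,1)$ satisfy
\[
\Lambda(x,y)\ge\frac{PV(x)+PV(y)+1}{V(x)+V(y)+1} \,,
\qquad
\rho_r:=\sup_{\X\times\X}\Gamma^r\Lambda^{1-r}<1 \,.
\]
\end{enumerate}
Their main result (Theorem~2.6 in the arXiv version) reads as follows.

\begin{theorem}[\citealp{qh}]
\label{thm:main}
Under $(B1)$--$(B3)$, all $\mu,\nu\in\mathcal{P}(\X)$ and $n\in\mathbb{Z}_+$
satisfy
\begin{equation}
\label{ine:main}
W_\psi(\mu P^n,\nu P^n)\le a\,(\mu V+\nu V+1)\,\rho_r^n \,.
\end{equation}
Consequently, any stationary distribution~$\varpi$ of~$P$ satisfies
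\[
W_\psi(\mu P^n,\varpi)\le a\,(\mu V+\varpi V+1)\,\rho_r^n \,.
\]
\end{theorem}

Our proof never asks that the infimum defining $W_\psi$ be attained, so it
also gives the next statement. This extension relies on a deeper duality
theorem from the literature, which Theorem~\ref{thm:main} does not need.

\begin{proposition}
\label{pro:borel}
Let $\psi:\X\times\X\to[0,\infty)$ be merely Borel measurable, and assume
$(B1)$--$(B3)$. Then \eqref{ine:main} holds whenever its left side is finite.
In particular, it always holds if $\psi$ is bounded.
\end{proposition}

We close this section by comparing the two proofs of Theorem~\ref{thm:main}.
The original has four steps:
\begin{enumerate}
\item[(i)] select an optimal coupling of $\delta_xP$ and $\delta_yP$
measurably in $(x,y)$, obtaining a kernel on $\X\times\X$;
\item[(ii)] deduce from the selection theorem a convexity inequality for
$W_\psi$ under integral mixtures;
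\item[(iii)] apply H\"older's inequality to the kernel from (i), and iterate;
\item[(iv)] use (ii) to pass from point masses to general initial
distributions.
\end{enumerate}
The proof below keeps the H\"older estimate of (iii). Steps (i) and (ii)
disappear, and (iv) becomes an ordinary integration. In exchange, Kantorovich
duality is used once, for a single pair of distributions.

This exchange does not move the work into a citation. Proving (i) takes a
tightness argument, to show that optimal couplings exist, and then a
measurable selection theorem together with the verification of its
hypotheses. Proving duality takes the same tightness argument and the
Hahn--Banach theorem, and we write that proof out in full.

\section{Proofs}
\label{sec:proof}

Call $(f,g)$ an \emph{admissible pair} if $f$ and $g$ are bounded Borel
functions on~$\X$ with
\[
f(x)+g(y)\le\psi(x,y) \,, \quad x,y\in\X \,.
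\]
We begin with the classical duality formula
\citep[see, e.g.,][Theorem 5.10]{villani}. It follows from two textbook
facts.
\begin{enumerate}
\item[$(F1)$] For probability measures on a Polish space, the weak topology
is metrizable, convergent sequences are tight, and tight sequences have
convergent subsequences \citep[Sections 5 and 6]{billingsley}. Also, if
$\upsilon_k\to\upsilon$ weakly, then
$\upsilon\psi\le\liminf_k\upsilon_k\psi$. (Apply the portmanteau theorem to
the open sets $\{\psi>s\}$, integrate over $s>0$, and use Fatou's lemma.)
\item[$(F2)$] Let $D$ be a closed convex subset of a locally convex space. A
convex, lower semi-continuous function $D\to[0,\infty]$ is the supremum of
the continuous affine functions that lie below it on~$D$. This is a form of
the Hahn--Banach theorem \citep[Chapter I, Proposition 3.1]{et}.
\end{enumerate}

\begin{lemma}[Kantorovich duality]
\label{lem:dual}
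For $\mu,\nu\in\mathcal{P}(\X)$,
\begin{equation}
\label{eq:dual}
W_\psi(\mu,\nu)=\sup\{\mu f+\nu g:\ (f,g)\text{ is admissible}\} \,.
\end{equation}
\end{lemma}

\begin{proof}
Integrating $f(x)+g(y)\le\psi(x,y)$ against any coupling gives ``$\ge$''. For
the converse, give the space of pairs of finite signed measures on~$\X$ the
weak topology. Its continuous linear functionals are the maps
$(\mu,\nu)\mapsto\mu f+\nu g$ with $f,g$ bounded and continuous, and
$D=\mathcal{P}(\X)\times\mathcal{P}(\X)$ is a closed convex subset.

The function $W_\psi$ is convex on~$D$, because a convex combination of two
couplings is a coupling of the corresponding combinations of their marginals.
To see that it is lower semi-continuous, let $(\mu_k,\nu_k)\to(\mu,\nu)$
in~$D$ with $W_\psi(\mu_k,\nu_k)\le t<\infty$, and choose
$\upsilon_k\in\mathcal{C}(\mu_k,\nu_k)$ with $\upsilon_k\psi\le t+1/k$. The
sequence $(\upsilon_k)$ is tight, since its marginals are. By $(F1)$, it has
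a subsequential limit $\upsilon\in\mathcal{C}(\mu,\nu)$, and
$W_\psi(\mu,\nu)\le\upsilon\psi\le t$.

By $(F2)$, $W_\psi$ is the supremum of its continuous affine minorants.
On~$D$, each of these has the form $\mu f+\nu g$, since a constant can be
absorbed into~$f$. Evaluating such a minorant at $(\delta_x,\delta_y)$ gives
$f(x)+g(y)\le W_\psi(\delta_x,\delta_y)=\psi(x,y)$, so $(f,g)$ is admissible.
\end{proof}

No novelty is claimed for this lemma or for the convex-analytic route to it;
see, e.g., \citet{mikami} and \citet{gozlan} for related arguments. We now
turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h(x,y)=a\,[V(x)+V(y)+1]$, so that $\psi\le\psi^rh^{1-r}\le h$ by $(B1)$.
Let $(f,g)$ be admissible. We claim that, for each $n\in\mathbb{Z}_+$,
\begin{equation}
\label{ine:key}
P^nf(x)+P^ng(y)\le\rho_r^n\,\psi(x,y)^r\,h(x,y)^{1-r} \,, \quad x,y\in\X \,.
\end{equation}
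For $n=0$ this follows from admissibility. Assume it for~$n$, fix $x$
and~$y$, and take any $\upsilon\in\mathcal{C}(\delta_xP,\delta_yP)$. Then
$\upsilon h=a\,[PV(x)+PV(y)+1]\le\Lambda(x,y)h(x,y)$. Integrating
\eqref{ine:key} against~$\upsilon$ and applying H\"older's inequality gives
\[
P^{n+1}f(x)+P^{n+1}g(y)
\le\rho_r^n\,(\upsilon\psi)^r\,[\Lambda(x,y)h(x,y)]^{1-r} \,.
\]
Here only $\upsilon\psi$ depends on~$\upsilon$, and by $(B2)$ its infimum is
at most $\Gamma(x,y)\psi(x,y)$. Since $\Gamma^r\Lambda^{1-r}\le\rho_r$, this
proves \eqref{ine:key} for $n+1$.

Now bound $\psi^rh^{1-r}$ by~$h$ in \eqref{ine:key}, and integrate against
$\mu\otimes\nu$:
\[
(\mu P^n)f+(\nu P^n)g\le a\,(\mu V+\nu V+1)\,\rho_r^n \,.
\]
By Lemma~\ref{lem:dual}, taking the supremum over $(f,g)$ yields
\eqref{ine:main}. The last assertion is the case $\nu=\varpi$.
\end{proof}

\begin{remark}
Duality is applied only to the original cost~$\psi$, and only after the
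induction. It therefore does not matter that $P^nf$ may be discontinuous, or
that $\psi^rh^{1-r}$ may fail to be lower semi-continuous when $V$ is only
measurable. The functions $\Gamma$, $\Lambda$ and
$(x,y)\mapsto W_\psi(\delta_xP^n,\delta_yP^n)$ are never integrated, so their
measurability plays no role.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pro:borel}]
\citet[Theorems 1 and 2 and Lemma 1.1]{bs} show that \eqref{eq:dual} holds
for every Borel cost $\psi:\X\times\X\to[0,\infty)$ and all
$\mu,\nu\in\mathcal{P}(\X)$ with $W_\psi(\mu,\nu)<\infty$. Apply this to
$\mu P^n$ and $\nu P^n$ in place of Lemma~\ref{lem:dual}. No other step in
the proof of Theorem~\ref{thm:main} uses lower semi-continuity.
\end{proof}

\section{Examples}
\label{sec:example}

\subsection{Autoregressive process with quadratic cost}

This example shows why two test functions are needed. Take $\X=\mathbb{R}$,
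$\psi(x,y)=(x-y)^2$, and $X_{n+1}=X_n/2+Z_n$, where the $Z_n$ are independent
standard normal variables. Condition $(B1)$ holds with $V(x)=x^2$ and $a=2$.
Using the same noise from both starting points gives $(B2)$ with
$\Gamma=1/4$. Since $PV(x)=x^2/4+1$, condition $(B3)$ holds with $\Lambda=3$,
$r=1/2$ and $\rho_r=\sqrt3/2$.

An argument based on one Lipschitz function, as used for metric costs,
considers only admissible pairs of the form $(f,-f)$. Here such a pair
satisfies $|f(x)-f(y)|\le(x-y)^2$, which forces $f$ to be constant. These
pairs say nothing about $W_\psi$, although Theorem~\ref{thm:main} applies.

\subsection{A cost without optimal couplings}

This example shows that the induction does not construct a coupling kernel
implicitly. Take $\X=[0,1]$ with the Borel cost $\psi(x,y)=(x-y)^2+1_{x=y}$,
borrowed from \citet{bs}, and let $P(x,\cdot)$ be uniform for every~$x$. For
$\varepsilon\in(0,1)$, coupling a uniform variable~$U$ with $U+\varepsilon$
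modulo~$1$ has expected cost $\varepsilon(1-\varepsilon)$. Hence
$W_\psi(\delta_xP,\delta_yP)=0$, and $(B1)$--$(B3)$ hold with $V=0$, $a=1$,
$\Gamma=0$ and $\Lambda=1$.

Because $\psi$ is strictly positive, no coupling~$\upsilon$ achieves
$\upsilon\psi\le\Gamma(x,y)\psi(x,y)$. The kernel in step~(i) of the original
proof thus does not exist for this cost, whereas the proof of
\eqref{ine:key} goes through unchanged.

\end{document}
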